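\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\title{When can the stability and the localisability functions be estimated from one path?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newcommand\E{{\sf E}}
\renewcommand\P{{\sf P}}
\newcommand\Cov{{\sf Cov}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cC{\mathcal{C}}
\newcommand\cP{\mathcal{P}}
\newcommand\fin{\ \mbox{\rule{1ex}{1ex}}}
\newcommand\head[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the estimation of a multistable process from one discretely observed path, without any assumption on the way the process is built. A single estimator, which averages over scales, recovers the localisability function, the stability function and the whole law of the tangent process, at every point where this law is ergodic under dilations. We characterise the stable laws with this property, and we show that without it the stability index cannot in general be estimated by any method. This follows from a necessary and sufficient condition for an arbitrary parameter of the tangent process to be estimable. When the dependence between scales is integrable, we prove a central limit theorem and we obtain the exact minimax rates for $N$ observations: $(\log N)^{-1/2}$ for the stability function and $(\log N)^{-3/2}$ for the localisability function.
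\end{abstract}

\section{Introduction}

A process is multistable if, around almost every time $t$, it looks like a self-similar stable process, called its local form at $t$ \cite{FLV,FL}. The stability index $\alpha(t)$ of the local form measures the weight of the jumps, and its self-similarity index $H(t)$ measures the roughness of the path. To use such a process as a model, one has to recover these two functions from the values $Y(k/N)$, $0\le k\le N$, of a single path.

Le Gu\'evel \cite{LG} considered this problem for the processes given by a Ferguson-Klass-LePage series \cite{LGLV}. His estimators are averages of increments of length $1/N$ over a window. The estimator of $\alpha$ requires the increments of the local form to be mixing, and the estimator of $H$ requires thirteen conditions on the kernel of the series. A limit law is obtained only for $H$ and for the multistable L\'evy motion, where the error is of order $1/\log N$. Later work gives polynomial rates for particular models: linear fractional stable motion \cite{MOP}, self-similar stable processes with quickly decorrelating increments \cite{DI}, and linear multifractional stable motion \cite{AH,Da}. Harmonisable fractional stable motion, whose increments are not ergodic, needed a method of its own \cite{AX}. Each of these results relies on a formula for the process or on exact self-similarity.

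Here we start from the definition alone, and we determine what can be estimated.
\begin{itemize}
\item One explicit estimator recovers $H(t)$, $\alpha(t)$ and the law of the local form, as soon as this law is ergodic under dilations (Theorem \ref{Cons}). We need no kernel, no moment, no regularity of $\alpha$ or $H$ and no speed of convergence to the local form.
\item A parameter of the local form can be estimated if and only if a convex separation condition holds (Theorem \ref{Crit}).
\item A stable local form is ergodic unless it contains a LePage series of independent self-similar processes. When it contains one, its multiples can be mistaken for local forms of any smaller index, whatever the estimator (Theorem \ref{Dich}).
\item If the dependence between scales is integrable, the estimators of $\alpha(t)$ and $H(t)$ are jointly asymptotically normal, and their rates are minimax (Theorem \ref{Rate}).
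\end{itemize}
The rates are logarithmic, so a method designed for a known kernel remains preferable when one is available. The lower bound shows that this loss cannot be avoided in general. It holds already for exactly self-similar stable processes which satisfy the mixing condition of \cite{LG}.

Averaging over logarithmic scales is classical in fractal geometry \cite{BF,MP}, and the Lamperti transform is used in \cite{WP} to estimate $H$ for exactly self-similar processes with four moments. Topological criteria for consistent testing are known for independent and for stationary ergodic samples \cite{DP,No,Ry}. Theorem \ref{Crit} is in their spirit, but our sample is only asymptotically stationary and need not be ergodic, and the criterion is different. The equivalences in Theorem \ref{Dich} adapt the ergodic theory of stationary stable and infinitely divisible processes \cite{Sa,Ro}, with the help of an argument of Mautner \cite{Ma}.

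Section \ref{Model} fixes the definitions and Section \ref{Construct} describes the estimators. The four theorems are stated in Section \ref{MR}, and the lemmas on which they rest in Section \ref{Inter}. Section \ref{Exa} treats examples. Section \ref{Assum} lists the conditions used for the rates, and the proofs are in Section \ref{Proofs}.

\section{Model}\label{Model}

Let $Y=\{Y(t):t\in[0,1]\}$ be a measurable process and $t_0\in(0,1)$. We say that $Y$ is {\it localisable} at $t_0$, with exponent $H=H(t_0)>0$ and {\it local form} $Z$, if
\[
Y_r(t):=\frac{Y(t_0+rt)-Y(t_0)}{r^{H}}\longrightarrow Z(t),\qquad r\downarrow0,
\]
in finite dimensional distributions, where $Z=\{Z(t):t\in\R\}$ is continuous in probability and not identically zero. A local form is $H$-self-similar. By a theorem of Falconer \cite{Fa,SSH}, the local forms met at typical points also have stationary increments. We then say that they are $H$-sssi.

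\head{Laws of local forms}

The law $\mu$ of $Z$ is determined by the rational times, so we regard it as a measure on $\Omega=\R^{\Q}$. Coordinates at irrational times are understood as limits in measure. Let $\cP$ be the set of probability measures on $\Omega$. We give it the weak topology and a bounded Lipschitz metric $d$, whose balls are convex. For rational $c>0$ and $v$, put
\[
T_cz=c^{-H}z(c\,\cdot),\qquad \theta_vz=z(v+\cdot)-z(v).
\]
The $H$-sssi laws are the elements of $\cP$ invariant under all these maps. They form a closed convex set $\cS_H$.

If $\mu$ is the law of a local form, the operators $g\mapsto g\circ T_c$ extend to a strongly continuous unitary group $(U_c)_{c>0}$ on $L^2(\mu)$. We call $\mu$ {\it ergodic} if the constants are the only invariant functions. Throughout, this word refers to dilations unless the increments are mentioned.

\head{Stable local forms}

A symmetric $\alpha$-stable $H$-sssi process, $0<\alpha<2$, can be written $Z(t)=\int_Ef_t\,dM$, where $M$ is a symmetric $\alpha$-stable random measure with control measure $m$ \cite{ST}. Let $\sigma^\alpha=\int|f_1|^\alpha dm$. The mixing condition of \cite{LG} is
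\begin{equation}\label{mix}
\lim_{j\to\infty}\int_E|f_1\,(f_{j+1}-f_j)|^{\alpha/2}\,dm=0 .
\end{equation}
We measure instead the dependence between two scales, by
\[
\rho(s)=\sigma^{-\alpha}\int_E|f_1\,e^{Hs}f_{e^{-s}}|^{\alpha/2}\,dm .
\]
Both integrals depend only on the law of $Z$ (see (\ref{levy})), and $\rho$ is even.

Let $(\Gamma_i)$ be the arrival times of a standard Poisson process and let $(\gamma_i)$ be independent random signs. We say that $Z$ has a {\it LePage part} if, in law,
\begin{equation}\label{lepage}
Z=Z'+\sum_{i\ge1}\gamma_i\Gamma_i^{-1/\alpha}V_i .
\end{equation}
Here the $V_i$ are i.i.d.\ $H$-sssi processes with $0<\E|V_1(1)|^\alpha<\infty$, the process $Z'$ is symmetric $\alpha$-stable and $H$-sssi or is zero, and $Z'$, $(\gamma_i)$, $(\Gamma_i)$, $(V_i)$ are independent. Every symmetric stable process has a LePage series. What is special in (\ref{lepage}) is that each term is itself $H$-sssi.

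\section{Construction of the estimators}\label{Construct}

Put $Y^N(t)=Y(\lfloor Nt\rfloor/N)$ on $[0,1]$, and extend $Y$ and $Y^N$ by constants on both sides. Let
\[
D_N(s,t)=Y^N(t_0+e^{-s}t)-Y^N(t_0),\qquad D_N(s)=(D_N(s,t))_{t\in\Q}\in\Omega .
\]
We use two blocks of scales and one test function:
\[
\ell=\tfrac15\log N,\qquad B_1=[\ell,2\ell],\qquad B_2=[3\ell,4\ell],\qquad \psi(y)=e^{-y^2/2}.
\]
The function $s\mapsto-\log|D_N(s,1)|$ fluctuates around a line of slope $H$. We fit this line by a smooth version of the median method of Brown and Mood \cite{BM}. Let $(\hat b_N,\hat H_N)$ solve
\begin{equation}\label{system}
\frac1\ell\int_{B_i}\psi\big(e^{\hat b_N+\hat H_Ns}D_N(s,1)\big)\,ds=\frac12,\qquad i=1,2 .
\end{equation}
If this system does not have a unique solution, set $\hat b_N=\hat H_N=0$. The estimator of the law of the local form is
\[
\hat\mu_N=\frac1\ell\int_{B_1}\delta_{\exp(\hat H_Ns)D_N(s)}\,ds .
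\]

For $\beta\in(0,2]$, let $S_\beta$ have characteristic function $e^{-|v|^\beta}$. Define $c_\beta>0$ by $\E\psi(c_\beta S_\beta)=1/2$, and put $\Psi(\beta)=\E\psi(2c_\beta S_\beta)$. This function is strictly decreasing (Lemma \ref{LemPsi}). The estimator of the stability index is
\[
\hat\alpha_N=\sup\{\beta\in(0,2]:\Psi(\beta)\ge\hat\Psi_N\},\qquad
\hat\Psi_N=\frac1\ell\int_{B_1}\psi\big(2e^{\hat b_N+\hat H_Ns}D_N(s,1)\big)\,ds,
\]
with $\sup\emptyset=0$.

\section{Main results}\label{MR}

\subsection{Approximation of the two functions and of the local form}

\begin{theo}\label{Cons}
Let $Y$ be localisable at $t_0$, with exponent $H$ and with a local form $Z$ of law $\mu$ such that $Z(1)\ne0$ almost surely.
\begin{itemize}
\item[(i)] The sequence $(\hat H_N-H)\log N$ is bounded in probability.
\item[(ii)] If $\mu$ is ergodic, then $(\hat H_N-H)\log N\to0$ and $d(\hat\mu_N,\mu)\to0$ in probability.
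\item[(iii)] If $\mu$ is ergodic and $Z(1)$ is symmetric $\alpha$-stable, $0<\alpha\le2$, then $\E|\hat\alpha_N-\alpha|^p\to0$ for all $p>0$.
\end{itemize}
\end{theo}

If the hypotheses of (iii) hold at almost every point, bounded convergence gives $\E\int_0^1|\hat\alpha_N(t)-\alpha(t)|^pdt\to0$.

\medskip
{\bf Remark:} The indices may be random. Suppose that $H$ and $\mu$ are random variables defined on the same space as $Y$, that $(H,\mu,Y_r)$ converges in finite dimensional distributions to $(H,\mu,Z)$, and that $Z$ has law $\mu$ given $(H,\mu)$. If the hypotheses on $\mu$ hold almost surely, the theorem remains true. The changes are given at the end of its proof.

\subsection{The parameters which can be estimated}

Fix $H$ and $t_0$. Let $\cT\subset\cS_H$ be any class of non-zero laws, and let $\vartheta$ be any map from $\cT$ to a separable metric space $(\Theta,\varrho)$. We call $\vartheta$ {\it estimable on $\cT$} if there are Borel functions $\tilde\vartheta_N$ of $(Y(k/N))_{0\le k\le N}$ such that $\tilde\vartheta_N\to\vartheta(\mu)$ in probability, for every $\mu\in\cT$ and every $Y$ with local form $\mu$ at $t_0$.

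For $\mu\in\cT$ and $\eps>0$, define
\[
\cF(\mu)=\{\nu\in\cS_H:\ \nu\le C\mu\text{ for some }C<\infty\},
\]
and let $\cK_\eps(\mu)$ be the closed convex hull of the union of the sets $\cF(\mu')$, over all $\mu'\in\cT$ with $\varrho(\vartheta(\mu'),\vartheta(\mu))\ge\eps$.

\begin{theo}\label{Crit}
The parameter $\vartheta$ is estimable on $\cT$ if and only if
\begin{equation}\label{sep}
\cF(\mu)\cap\cK_\eps(\mu)=\emptyset\qquad\text{for all }\mu\in\cT\text{ and }\eps>0 .
\end{equation}
When (\ref{sep}) fails, every estimator is inconsistent for some c\`adl\`ag process which has the same local form $\mu\in\cT$ at all points of $(0,1)$.
\end{theo}

In particular an estimable parameter is continuous. For instance, there is no consistent test of $\alpha(t_0)=\alpha_0$ against $\alpha(t_0)\ne\alpha_0$, even among the processes whose local form is a linear fractional stable motion with known $H$.

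\subsection{The dichotomy for stable local forms}

\begin{theo}\label{Dich}
Let $Z$ be a non-zero symmetric $\alpha$-stable $H$-sssi process, $0<\alpha<2$. The following are equivalent:
\begin{itemize}
\item[(a)] the law of $Z$ is ergodic;
\item[(b)] $L^{-1}\int_0^L\rho(s)\,ds\to0$ as $L\to\infty$;
\item[(c)] $Z$ has no LePage part.
\end{itemize}
They are implied by (\ref{mix}).

Suppose on the contrary that (\ref{lepage}) holds. Let $0<\beta<\alpha$, and let $Z_\beta=\sum_i\gamma_i\Gamma_i^{-1/\beta}V_i$, which is symmetric $\beta$-stable and $H$-sssi. Then the stability index is not estimable on the class formed by the laws of $Z_\beta$ and of $cZ$, $c>0$. If $\E V_1(1)^2<\infty$, the same is true with a fractional Brownian motion in place of $Z_\beta$.
\end{theo}

Consider the classes of symmetric stable sssi laws which are closed under $Z\mapsto cZ$ and $Z\mapsto Z_\beta$. By Theorems \ref{Cons} and \ref{Dich}, the stability index can be estimated on such a class if and only if all its members are ergodic, and $\hat\alpha_N$ is then consistent.

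\subsection{Rates of convergence}

The class $\cC(K)$ is defined in Section \ref{Assum}. Its members approach a stable sssi local form at a polynomial speed, and they satisfy $\int_0^\infty\rho\le K$.

\begin{theo}\label{Rate}
\begin{itemize}
\item[(i)] For every $K$,
\[
\lim_{x\to\infty}\limsup_{N\to\infty}\sup_{Y\in\cC(K)}\P\Big((\log N)^{1/2}|\hat\alpha_N-\alpha|+(\log N)^{3/2}|\hat H_N-H|>x\Big)=0 .
\]
\item[(ii)] For every $Y\in\cC(K)$, the pair $\big(\ell^{1/2}(\hat\alpha_N-\alpha),\,\ell^{3/2}(\hat H_N-H)\big)$ converges in law to the centred Gaussian vector (\ref{limit}).
\item[(iii)] For $K$ large enough there is $c>0$ such that, for all large $N$ and all estimators $\tilde\alpha_N$ and $\tilde H_N$,
\[
\sup_{Y\in\cC(K)}\P\Big(|\tilde\alpha_N-\alpha|\ge\frac{c}{(\log N)^{1/2}}\Big)\ge\frac14,\qquad
\sup_{Y\in\cC(K)}\P\Big(|\tilde H_N-H|\ge\frac{c}{(\log N)^{3/2}}\Big)\ge\frac14 .
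\]
The suprema may be restricted to symmetric stable sssi processes which satisfy (\ref{mix}) and whose indices lie in any neighbourhood of a given point of $(0,2)\times(0,1)$. The constants $K$ and $c$ then depend on that point.
\end{itemize}
\end{theo}

\section{Intermediate results}\label{Inter}

We write $\|X\|=\E(1\wedge|X|)$. A {\it cylinder function} is a bounded Lipschitz function of finitely many coordinates of $\Omega$. In the first two lemmas $Y$ is localisable at $t_0$, with exponent $H$ and local form $\mu$, and
\[
W_N(s,t)=e^{Hs}D_N(s,t),\qquad A_i(x)=\frac1\ell\int_{B_i}\psi\big(e^xW_N(s,1)\big)\,ds .
\]

\begin{lem}\label{LemAv}
Let $\phi$ be a cylinder function.
\begin{itemize}
\item[(i)] $\E\phi(W_N(s))\to\mu(\phi)$, uniformly in $s\in[\ell,4\ell]$.
\item[(ii)] If $\mu$ is ergodic and $1\le c<c'\le4$, the mean of $\phi(W_N(s))$ over $s\in[c\ell,c'\ell]$ tends to $\mu(\phi)$ in probability.
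\end{itemize}
\end{lem}

The next lemma is deterministic.

\begin{lem}\label{LemEq}
Let $b\in\R$ and $\eps>0$, and suppose that
\begin{equation}\label{event}
A_i(b-\eps)>\tfrac12>A_i(b+\eps),\qquad i=1,2 .
\end{equation}
Then (\ref{system}) has a unique solution. With $e_N(s)=\hat b_N-b+(\hat H_N-H)s$, we have
\[
|\hat H_N-H|\le\frac{2\eps}\ell,\qquad \sup_{B_1\cup B_2}|e_N|\le3\eps,\qquad |\hat\Psi_N-A_1(b+\log2)|\le3\eps .
\]
\end{lem}

\begin{lem}\label{LemPsi}
The function $\Psi$ is $C^1$ on $(0,2]$, and $\Psi'<0$.
\end{lem}

The following form of Mautner's lemma will be applied both to laws and to L\'evy measures.

\begin{lem}\label{LemMau}
Let $\pi$ be a measure on $\Omega$ invariant under all $T_c$ and $\theta_v$, with $\pi(\{0\})<\infty$ and $\int1\wedge z(1)^2\,d\pi<\infty$. Then the $T_c$ induce a strongly continuous unitary group $(U_c)_{c>0}$ on $L^2(\pi)$. Every function of $L^2(\pi)$ invariant under the $T_c$ is invariant under the $\theta_v$.
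\end{lem}

For Theorem \ref{Crit} we need processes whose law changes with the scale. Let $Z_1,Z_2,\dots$ be $H$-sssi processes, not necessarily independent. Independently of them, let $\eta_1$, $\eta_2$ and $\zeta_{k,n}$ be i.i.d.\ and uniform on $[0,1]$. For $k\ge1$ put
\[
l_k=2^{-\lfloor2^{k+\eta_1}\rfloor},\qquad n_k(t)=\Big\lfloor\frac{t+\eta_2}{l_k}\Big\rfloor,\qquad d_k(t)=l_{k+1}n_{k+1}(t)-l_kn_k(t).
\]
Thus $d_k(t)\in[0,l_k)\cap\Q$ is a block of binary digits of $t+\eta_2$. Let $[y]_x$ be the projection of $y$ on $[-x,x]$, and define
\begin{equation}\label{glue}
Y(t)=\sum_{k\ge1}\Big(\big[Z_k(d_k(t))\big]_{kl_k^H}+l_k^k\,\zeta_{k,n_k(t)}\Big).
\end{equation}
This series of step functions converges uniformly, so $Y$ is c\`adl\`ag.

\begin{lem}\label{LemGlue}
\begin{itemize}
\item[(i)] If the law of $Z_k$ tends to a non-zero law $\mu$, then $Y$ has local form $\mu$ at every point of $(0,1)$.
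\item[(ii)] For all $N$ and $\delta>0$ there is $k_*=k_*(N,\delta,H)$ such that any change of $(Z_k)_{k\ge k_*}$ changes the law of $(Y(j/N))_{0\le j\le N}$ by at most $\delta$ in total variation.
\end{itemize}
\end{lem}

The last lemma serves for the lower bound. It is proved by the iteration used in irregular sampling \cite{FG}.

\begin{lem}\label{LemSam}
Let $I_i=[i,i+1)$. For every small enough $\eps>0$ there are numbers $\omega_i\ge0$, $i\in\Z$, with $\sum\omega_i\le2$ and the following property. Given points $x_i\in I_i$ and a finite signed measure $\Delta$ on $\R$, there are numbers $b_i$, depending measurably on these data, such that
\[
|b_i|\le\sum_k\omega_{i-k}|\Delta|(I_k)\qquad\text{and}\qquad g*\Delta=g*\sum_ib_i\delta_{x_i}
\]
for every continuous integrable $g$ whose Fourier transform vanishes outside $[-2\eps,2\eps]$.
\end{lem}

\section{Examples}\label{Exa}

\subsection{Diagonal multistable processes}

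Let $Y(t)=X(t,t)$ be as in \cite{LG}, with $\alpha$ ranging in $[c,d]$ and with conditions (R1), (M1), (M2) and (M3) of that paper. Proposition 4.9 of \cite{LGLV3}, as quoted in \cite{LG}, gives
\[
\P\big(|X(v,v)-X(v,u)|>x\big)\le C\sum_{q\in\{c,d\}}y^q(1+|\log y|^q),\qquad y=\frac{|v-u|}x .
\]
Suppose that $X(\cdot,t_0)$ is non-zero and $H$-sssi with $H<1$. The choice $x=|v-u|^{(1+H)/2}$ gives condition (A1) below, with $Z(v)=X(t_0+v,t_0)-X(t_0,t_0)$. Hence Theorem \ref{Cons} applies under condition (b), which is weaker than (\ref{mix}), and Theorem \ref{Rate} applies when $\rho$ is integrable.

\subsection{L\'evy, linear and harmonisable motions}

For the stable L\'evy motion and the linear fractional stable motions, $m$ is Lebesgue measure and $e^{Hs}f_{e^{-s}}(x)=e^{s/\alpha}f_1(e^sx)$. The substitution $y=e^sx$ gives
\begin{equation}\label{intrho}
\int_\R\rho(s)\,ds\le C\Big(\int_\R|f_1(x)|^{\alpha/2}|x|^{-1/2}dx\Big)^2 .
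\end{equation}
This is finite for $f_1=\mathbf 1_{[0,1]}$, and for $f_1(x)=|1-x|^{H-1/\alpha}-|x|^{H-1/\alpha}$ with $0<H<1$. Theorem \ref{Cons} therefore covers every process with one of these local forms, whichever of the constructions \cite{FLV,FL,LGLV} is used.

The real harmonisable fractional stable motion has the kernel
\[
f_t(x,u)=|x|^{-H-1/\alpha}\,{\rm Re}\big(e^{iu}(e^{itx}-1)\big),\qquad (x,u)\in\R\times[0,2\pi].
\]
It does not satisfy (\ref{mix}), because $\int_0^{2\pi}|\cos u\cos(u+v)|^{\alpha/2}du$ is bounded below in $v$. But $e^{Hs}f_{e^{-s}}(x,u)=e^{-s/\alpha}f_1(e^{-s}x,u)$. So (\ref{intrho}) holds with $|f_1|$ replaced by $(|x|\wedge1)|x|^{-H-1/\alpha}$, and $\rho$ is integrable. The same estimators are thus consistent for the harmonisable multifractional stable process of \cite{DS}.

\subsection{Other local forms}

By Lemma \ref{LemMau}, every sssi process with ergodic increments is ergodic. Theorem \ref{Cons}(ii) therefore also recovers local forms such as fractional Brownian motions and Hermite processes. The simplest processes with a LePage part are the sub-Gaussian ones, for which the $V_i$ are fractional Brownian motions. The negative part of Theorem \ref{Dich} holds for any choice of the $V_i$, for example for Rosenblatt processes.

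\section{Assumptions}\label{Assum}

These conditions are used only in Theorem \ref{Rate}. Let $K>1$. A measurable process $Y$ belongs to $\cC(K)$ if there is a symmetric $\alpha$-stable $H$-sssi process $Z$, on the same probability space, with the following properties.
\begin{itemize}
\item (A1) For $0<|v|\le1/K$,
\[
\E\Big(1\wedge\frac{|Y(t_0+v)-Y(t_0)-Z(v)|}{|v|^H}\Big)\le K|v|^{1/K}.
\]
\item (A2) $1/K\le\alpha<2$, and $H$ and $\sigma$ belong to $[1/K,K]$.
\item (A3) $\int_0^\infty\rho(s)\,ds\le K$.
\end{itemize}

\section{Proofs}\label{Proofs}

The letters $C$ and $c$ in inequalities denote positive constants whose value may change.

\head{Proof of Lemma \ref{LemAv}}

We first show that
\begin{equation}\label{round}
r_n\to0,\ t_n\to t\quad\Longrightarrow\quad\|Y_{r_n}(t_n)-Y_{r_n}(t)\|\to0 .
\end{equation}
If $t=0$, this follows from $Y_{r_n}(t_n)=|t_n|^HY_{r_n|t_n|}(\pm1)$. If $t\ne0$, put $c_n=t_n/t$. For every $w$,
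\[
\|Y_{r_n}(t_n)-Y_{r_n}(t)\|\le\big\|c_n^H\big(Y_{c_nr_n}(t)-Y_{c_nr_n}(w)\big)\big\|+\|Y_{r_n}(c_nw)-Y_{r_n}(t)\| .
\]
Average over $w\in[t,t+\delta]$, and take $c_nw$ as the variable in the second term. By dominated convergence, both averages tend to $\delta^{-1}\int_t^{t+\delta}\|Z(w)-Z(t)\|dw$. This tends to $0$ with $\delta$, which proves (\ref{round}).

Let $s\in[\ell,4\ell]$ and $r=e^{-s}$. For large $N$ we have $W_N(s,t)=Y_r(t')-Y_r(t'')$, where $|t'-t|$ and $|t''|$ are at most $1/(Nr)\le N^{-1/5}$. By (\ref{round}), $\E|\phi(W_N(s))-\phi(Y_{e^{-s}})|\to0$ uniformly in $s$. This gives (i), and it reduces (ii) to the same statement for $\phi(Y_{e^{-s}})$.

Put $\phi_0=\phi-\mu(\phi)$ and $\Phi(s)=\phi_0(Y_{e^{-s}})$. Since $Y_{cr}(t)=c^{-H}Y_r(ct)$, localisability gives, for fixed $w$ and $w'$,
\[
\lim_{s\to\infty}\E\,\Phi(s+w)\Phi(s+w')=\langle U_{e^{-w}}\phi_0,U_{e^{-w'}}\phi_0\rangle_{L^2(\mu)} .
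\]
By dominated convergence,
\[
\lim_{s\to\infty}\E\Big(\frac1L\int_0^L\Phi(s+w)\,dw\Big)^2=\int\Big(\frac1L\int_0^LU_{e^{-w}}\phi_0\,dw\Big)^2d\mu .
\]
The right side tends to $0$ as $L\to\infty$, by the mean ergodic theorem. Cut $[c\ell,c'\ell]$ into intervals of length $L$ and a shorter remainder, let $N\to\infty$, and then let $L\to\infty$.\fin

\head{Proof of Lemma \ref{LemEq}}

Since $A_i(b+\eps)<1/2$, the function $D_N(\cdot,1)$ vanishes on less than half of $B_i$. So for each $h$, the mean of $\psi(e^{x+hs}D_N(s,1))$ over $B_i$ decreases strictly in $x$, from $1$ to a limit below $1/2$. It equals $1/2$ at a unique point $x=b_i(h)$.

For $h\ne h'$, the lines $b_i(h)+hs$ and $b_i(h')+h's$ give the same mean, so they cross in $B_i$. Hence the difference quotients of $b_i$ lie in $-B_i$, and those of $b_1-b_2$ lie in $[\ell,3\ell]$. Thus $b_1-b_2$ has exactly one zero, and (\ref{system}) has a unique solution.

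By (\ref{event}) and monotonicity, $e_N$ cannot exceed $\eps$ on all of $B_i$, nor stay below $-\eps$ there. So $|e_N|\le\eps$ at some point of each $B_i$. These two points are at distance at least $\ell$, which gives the first two bounds. The third follows from $|\partial_x\psi(e^xy)|\le1$.\fin

\head{Proof of Lemma \ref{LemPsi}}

Let $G$ be standard normal, let $X$ be the logarithm of an independent standard exponential variable, and put $\tau=1/\beta$. Since $\psi(y)=\E\cos(Gy)$,
\[
F(\tau,x):=\E\psi(e^xS_\beta)=\E\exp(-|e^xG|^\beta)=\P(\log|G|<\tau X-x).
\]
The density of $\log|G|$ is $q(y)=\sqrt{2/\pi}\exp(y-e^{2y}/2)$. So $F$ is $C^1$, with
\[
\partial_xF=-\E q(\tau X-x)<0,\qquad \partial_\tau F=-w\,\partial_xF,\qquad w(\tau,x)=\frac{\E[Xq(\tau X-x)]}{\E q(\tau X-x)} .
\]
The solution $x(\tau)$ of $F=1/2$ thus satisfies $x'=w(\tau,x)$, and
\[
\frac d{d\tau}F(\tau,x(\tau)+\log2)=|\partial_xF(\tau,x+\log2)|\,\big(w(\tau,x+\log2)-w(\tau,x)\big).
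\]
The ratio $q(y-\log2)/q(y)=\frac12\exp(\frac38e^{2y})$ is strictly increasing. Reweighting a non-degenerate law by a strictly increasing function raises its mean, so the last factor is positive.\fin

\head{Proof of Lemma \ref{LemMau}}

By invariance,
\[
\int1\wedge(z(t)-z(t'))^2\,d\pi=\int1\wedge\big(|t-t'|^{2H}z(1)^2\big)\,d\pi,
\]
which tends to $0$ with $|t-t'|$. Hence $g\circ T_c\to g$ as $c\to1$ and $g\circ\theta_v\to g$ as $v\to0$, in $L^2(\pi)$, for every cylinder function $g$ vanishing at $0$. These functions and $\mathbf 1_{\{0\}}$ span a dense subspace, so the same holds for all $g\in L^2(\pi)$. This gives the first claim.

We have $\theta_vT_c=T_c\theta_{cv}$. If $g$ is invariant under the $T_c$, then
\[
\|g\circ\theta_v-g\|_{L^2}=\|g\circ\theta_v\circ T_c-g\circ T_c\|_{L^2}=\|g\circ\theta_{cv}-g\|_{L^2},
\]
and the right side tends to $0$ as $c\to0$.\fin

\head{Proof of Lemma \ref{LemGlue}}

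(i) Fix $t_0\in(0,1)$ and real numbers $t_1,\dots,t_p$. For small $r$, write $\log_2\log_2(1/r)=k+\eta_1+u$, where $k$ is an integer and $u\in[0,1)$. Then $u$ is uniform, and $k\to\infty$ as $r\to0$. So it is enough to prove the convergence conditionally on $u\in[\delta,1-\delta]$, for each small $\delta>0$. On this event,
\[
l_k\ge r^{2^{-\delta}},\qquad l_{k+1}\le2r^{2^\delta}.
\]
Since $r/l_k\to0$ and $\eta_2$ is uniform, $n_k(t_0+rt_i)=n_k(t_0)$ for all $i$ with probability tending to $1$. Then the terms of (\ref{glue}) of index less than $k$ cancel in $Y(t_0+rt_i)-Y(t_0)$, and so does the variable $\zeta$ of index $k$. The terms of index greater than $k$ contribute $O(kl_{k+1}^H)=o(r^H)$.

It remains to consider $Z_k$. Condition on $\eta_1$ and $\eta_2$. At each of the $p+1$ points, the projection is active with probability at most $\P(|Z_k(1)|>k)$, which tends to $0$ by tightness. Moreover $d_k(t_0+rt_i)-d_k(t_0)=rt_i'$, with $|t_i'-t_i|\le l_{k+1}/r\to0$. Since $Z_k$ is $H$-sssi, its increments divided by $r^H$ have the law of $(Z_k(t_i'))_{i\le p}$.

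The identity $\|Z_k(t)-Z_k(t')\|=\|\,|t-t'|^HZ_k(1)\|$ shows that the $Z_k$ are equicontinuous in probability. They converge in law at rational times. Therefore $(Z_k(t_i'))$ converges in law to $(Z(t_i))$, where $Z$ has law $\mu$.

(ii) Choose $k$ with $2^{-2^k}<1/N$. The integers $n_k(j/N)$, $0\le j\le N$, are then distinct. Condition on everything except $(\zeta_{k,n})_n$. The two samples are uniform on two cubes of side $l_k^k\ge2^{-k2^{k+1}}$. In each coordinate, the positions of these cubes differ by at most $2\sum_{j\ge k_*}j2^{-H2^j}$, which tends to $0$ as $k_*\to\infty$.\fin

\head{Proof of Lemma \ref{LemSam}}

Let $\varphi$ be a real Schwartz function whose Fourier transform equals $1$ on $[-2,2]$, and put $\varphi_\eps(x)=\eps\varphi(\eps x)$. Then $g*\varphi_\eps=g$. Define
\[
Q\Delta=\sum_i\Delta(I_i)\delta_{x_i},\qquad R\Delta=\big(\varphi_\eps*(\Delta-Q\Delta)\big)(x)\,dx,
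\]
so that $g*\Delta=g*Q\Delta+g*R\Delta$. By the mean value theorem,
\[
|R\Delta|(I_i)\le\sum_k\omega^0_{i-k}|\Delta|(I_k),\qquad\omega^0_i=\sup_{|x-i|\le1}|\varphi_\eps'(x)| .
\]
We have $\sum_i\omega^0_i\le C\eps\le1/2$ for small $\eps$. So $R^n\Delta\to0$ geometrically in total variation, and iteration gives $g*\Delta=g*Q\sum_{n\ge0}R^n\Delta$. Take $b_i=\sum_{n\ge0}R^n\Delta(I_i)$ and $\omega=\sum_{n\ge0}(\omega^0)^{*n}$.\fin

\head{Proof of Theorem \ref{Cons}}

The function $\bar A(x)=\E\psi(e^xZ(1))$ is continuous and decreases strictly from $1$ to $0$. Define $b$ by $\bar A(b)=1/2$. By Lemma \ref{LemAv}(i), $\E A_i(x)\to\bar A(x)$. By Markov's inequality, the probability that (\ref{event}) fails is at most
\[
4\bar A(b+\eps)+4(1-\bar A(b-\eps))+o(1).
\]
This is small for large $\eps$, so Lemma \ref{LemEq} gives (i).

Suppose that $\mu$ is ergodic. By Lemma \ref{LemAv}(ii), $A_i(x)\to\bar A(x)$ in probability. So for every $\eps>0$, (\ref{event}) holds with probability tending to $1$, and $(\hat H_N-H)\ell\to0$ in probability. Thus $e^{\hat H_Ns}D_N(s)$ is $W_N(s)$ multiplied by a factor which tends to $1$ uniformly on $B_1$. Let $\phi$ be a cylinder function with compact support in its coordinates. Then $\sup_z|\phi(cz)-\phi(z)|\to0$ as $c\to1$, and Lemma \ref{LemAv}(ii) gives $\hat\mu_N(\phi)\to\mu(\phi)$ in probability. Countably many such functions determine weak convergence, which proves (ii).

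Lemma \ref{LemEq} also gives $\hat\Psi_N\to\bar A(b+\log2)$ in probability. If $Z(1)$ is a multiple of $S_\alpha$ in law, this limit is $\Psi(\alpha)$. Lemma \ref{LemPsi} and the bound $0\le\hat\alpha_N\le2$ give (iii).

For random $H$ and $\mu$, the proof of Lemma \ref{LemAv} is unchanged, except that the limits of expectations are also averaged over $(H,\mu)$. Part (i) follows as above. For (ii) and (iii), define $\bar A$ and $b$ conditionally on $\mu$. The convergence $A_i\to\bar A$ is uniform in $x$, by monotonicity, so it can be used at the random points $b\pm\eps$ and $b+\log2$.\fin

\head{Proof of Theorem \ref{Crit}}

{\it Sufficiency.} Since $H$ is fixed, the measure $\nu_N=\ell^{-1}\int_{B_1}\delta_{W_N(s)}ds$ is a function of the sample. By Lemma \ref{LemAv}(i), $\E\nu_N\to\mu$, so the laws of the $\nu_N$ on $\cP$ are tight. Let the random measure $\nu_\infty$ be a limit in law along a subsequence. Then $\E\nu_\infty=\mu$. We have $T_cW_N(s)=W_N(s-\log c)$, so $T_c$ moves $\nu_N$ by at most $2|\log c|/\ell$ in total variation. Hence $\nu_\infty$ is almost surely invariant under all the $T_c$.

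Let $B\subset\cP$ be closed and convex, with $p=\P(\nu_\infty\in B)>0$. The measure $\E(\nu_\infty\mid\nu_\infty\in B)$ belongs to $B$, is at most $\mu/p$, and is invariant under the $T_c$. By Lemma \ref{LemMau}, its density with respect to $\mu$ is also invariant under the $\theta_v$. So $B$ meets $\cF(\mu)$.

Apply this to the closed balls centred in the support of the law of $\nu_\infty$, and then to $\cK_\eps(\mu)$. Under (\ref{sep}), $\nu_\infty$ lies almost surely in the closure of $\cF(\mu)$ and outside $\cK_\eps(\mu)$. As the subsequence is arbitrary,
\begin{equation}\label{near}
\P\Big(d(\nu_N,\cF(\mu))+\frac1N<d(\nu_N,\cK_\eps(\mu))\Big)\longrightarrow1 .
\end{equation}

Choose a sequence $(\pi_j)$ dense in $\bigcup_{\mu'\in\cT}\cF(\mu')$, and laws $\mu_j\in\cT$ with $\pi_j\in\cF(\mu_j)$. Let $J$ be the first index such that $d(\nu_N,\pi_J)<\inf_jd(\nu_N,\pi_j)+1/N$, and put $\tilde\vartheta_N=\vartheta(\mu_J)$. On the event in (\ref{near}) we have $\pi_J\notin\cK_\eps(\mu)$, and therefore $\varrho(\tilde\vartheta_N,\vartheta(\mu))<\eps$.

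\medskip
{\it Necessity.} Let $\nu\in\cF(\mu)\cap\cK_\eps(\mu)$. Suppose that $\tilde\vartheta_N$ is consistent for all the c\`adl\`ag processes which have one and the same local form in $\cT$ at every point. Let $O_N$ be the set of samples for which $\varrho(\tilde\vartheta_N,\vartheta(\mu))\ge\eps/2$.

Write $\mu=p\nu+(1-p)\nu'$, with $0<p<1$ and $\nu'\in\cS_H$. Choose laws $\pi_n\to\nu$, each of which is a finite convex combination of elements of sets $\cF(\mu')$ with $\varrho(\vartheta(\mu'),\vartheta(\mu))\ge\eps$. Let $Z^{(1)},Z^{(2)},\dots$ be independent, with laws $p\pi_n+(1-p)\nu'$. These laws tend to $\mu$.

We define increasing sequences $k_n$ and $N_n$ by induction, with $k_1=1$. Given $k_1,\dots,k_n$, let $Y^{(n)}$ be the process (\ref{glue}) with
\[
Z_k=Z^{(i)}\ \text{ for }k_i\le k<k_{i+1},\ i<n,\qquad Z_k=Z^{(n)}\ \text{ for }k\ge k_n .
\]
Suppose for a moment that $Z^{(n)}$ is given one of the laws $\mu'$ above. Then $Y^{(n)}$ has local form $\mu'$ everywhere, by Lemma \ref{LemGlue}(i), so the probability that its sample lies outside $O_N$ tends to $0$. This probability is linear and monotone in the law of $Z^{(n)}$. It therefore also tends to $0$ for every law at most $C\mu'$, and hence for the law $\pi_n$.

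With the actual law of $Z^{(n)}$, we can thus choose $N_n$, as large as we wish, so that the sample of $Y^{(n)}$ lies in $O_{N_n}$ with probability at least $p/2$. Then choose $k_{n+1}>k_n$ larger than $k_*(N_n,p/4,H)$.

Let $Y$ be the process (\ref{glue}) with $Z_k=Z^{(n)}$ for $k_n\le k<k_{n+1}$, for all $n$. By Lemma \ref{LemGlue}(i), it has local form $\mu$ everywhere. By Lemma \ref{LemGlue}(ii), its sample lies in $O_{N_n}$ with probability at least $p/4$, for all $n$. This contradicts consistency.\fin

\head{Proof of Theorem \ref{Dich}}

Let $\mu$ be the law of $Z$ and let $\Lambda$ be its L\'evy measure on $\Omega\setminus\{0\}$. Up to a constant, $\Lambda$ is the image of $|y|^{-1-\alpha}dy\,m(dx)$ under $(y,x)\mapsto(yf_t(x))_{t\in\Q}$. It is determined by $\mu$, so it satisfies the hypotheses of Lemma \ref{LemMau}. If $\lambda$ and $\lambda'$ are finite linear combinations of coordinates, integration in $y$ gives
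\begin{equation}\label{levy}
\begin{aligned}
\Lambda(|\lambda\lambda'|>1)&=C_\alpha\int|\lambda(f)\lambda'(f)|^{\alpha/2}dm,\\
\Lambda(|\lambda|>\eps,\ |\lambda'|>\eps)&=C_\alpha\eps^{-\alpha}\int\big(|\lambda(f)|\wedge|\lambda'(f)|\big)^\alpha dm .
\end{aligned}
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(\Lambda)$ onto the functions invariant under $(U_c)$. We show that (a), (b) and (c) are all equivalent to $\Pi=0$.

\medskip
{\it (b) is equivalent to $\Pi=0$.} Let $\rho_0(s)=\sigma^{-\alpha}\int(|f_1|\wedge|e^{Hs}f_{e^{-s}}|)^\alpha dm$. Then $\rho_0\le\rho\le R\rho_0+2/R$ for all $R\ge1$. Put $g_\eps=\mathbf 1\{|z(1)|>\eps\}$. By (\ref{levy}), $\rho_0(s)$ is proportional to $\langle g_\eps,U_{e^{-s}}g_\eps\rangle$. By the mean ergodic theorem, (b) holds if and only if $\Pi g_\eps=0$ for all $\eps$.

In that case, let $h$ be invariant. Then $\langle|h|,g_\eps\rangle=\langle|h|,\Pi g_\eps\rangle=0$, so $h=0$ almost everywhere on $\{z(1)\ne0\}$. By Lemma \ref{LemMau}, the same holds on every set $\{z(t)\ne z(t')\}$. Hence $h=0$.

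\medskip
{\it $\Pi=0$ implies (a).} Let $g=e^{i\lambda}-1\in L^2(\Lambda)$. By the L\'evy-Khintchine formula, the covariance of $e^{i\lambda}$ and $U_ce^{i\lambda}$ under $\mu$ is
\[
|\mu(e^{i\lambda})|^2\big(\exp\langle g,U_cg\rangle_{L^2(\Lambda)}-1\big).
\]
Its modulus is at most $C\langle|g|,U_c|g|\rangle_{L^2(\Lambda)}$, whose Ces\`aro mean in $\log c$ tends to $0$. So the projection of $e^{i\lambda}$ onto the invariant functions of $L^2(\mu)$ is constant. The functions $e^{i\lambda}$ are total in $L^2(\mu)$, which gives (a).

\medskip
{\it (a) implies (c).} Suppose that (\ref{lepage}) holds. The law of $Z$ given $\Gamma_1<\delta$ belongs to $\cF(\mu)$, so it equals $\mu$ if $\mu$ is ergodic. By the symmetry of $\gamma_1$, we then have
\[
\P(|Z(1)|>x)\ge\tfrac12\P\big(|V_1(1)|>x\delta^{1/\alpha}\big).
\]
Letting $\delta\to0$ and then $x\to\infty$ gives $V_1(1)=0$ almost surely, a contradiction.

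\medskip
{\it (c) implies $\Pi=0$.} Suppose that $h\ne0$ is invariant. For small $\delta$, the set $B=\{z:|h(z)|+|h(-z)|>\delta\}$ is symmetric and $0<\Lambda(B)<\infty$. The maps $T_c$ and $\theta_v$ generate a countable group acting on $\{z(0)=0\}$. By Lemma \ref{LemMau}, we may change $B$ by a null set so that it is invariant under this group. Define
\[
R(z)^\alpha=\int_0^\infty\mathbf 1_B(yz)\,\alpha y^{-1-\alpha}dy .
\]
Then $R$ is invariant and $R(cz)=|c|R(z)$. Integration in $y$ gives
\[
\Lambda(R>1)=C_\alpha\int R(f)^\alpha dm=\Lambda(B),
\]
so $R$ is finite almost everywhere.

Let $V_1$ have the law of $\Lambda(B)^{1/\alpha}z/R(z)$ under $\Lambda(\,\cdot\mid R>1)$. This law is symmetric and belongs to $\cS_H$. By homogeneity, the restriction of $\Lambda$ to $\{R>0\}$ is $\int_0^\infty\P(yV_1\in\cdot\,)\,\alpha y^{-1-\alpha}dy$. It follows that $0<\E|V_1(1)|^\alpha<\infty$, and that this restriction is the L\'evy measure of $\sum\gamma_i\Gamma_i^{-1/\alpha}V_i$. The restriction to $\{R=0\}$ is symmetric, homogeneous and invariant, and it provides $Z'$. So (\ref{lepage}) holds.

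\medskip
{\it (\ref{mix}) implies (c).} Suppose that (\ref{lepage}) holds, and let $X_j=|V_1(j+1)-V_1(j)|^{\alpha/2}$. L\'evy measures add, so by (\ref{levy}) the integral in (\ref{mix}) is at least $c\,\E X_0X_j$. The sequence $(X_j)$ is stationary and square integrable. Hence the Ces\`aro limit of $\E X_0X_j$ is at least $(\E X_0)^2>0$, and (\ref{mix}) fails.

\medskip
{\it The index is not estimable under (\ref{lepage}).} Let $\cK$ be the closed convex hull of the sets $\cF(\text{law of }cZ)$, $c>0$. Fix $x_1>\dots>x_n>0$. The event
\[
O_c=\{|c\Gamma_i^{-1/\alpha}-x_i|<c\ \text{ for all }i\le n\}
\]
has positive probability, and the law of $cZ$ given $O_c$ belongs to $\cK$. The variables $\Gamma'_i=\Gamma_{n+i}-\Gamma_n$ are Poisson arrival times independent of $O_c$, and $\Gamma_{n+i}\ge\Gamma'_i$. Apply the contraction principle for independent symmetric variables, conditionally on the $\Gamma_i$. For all $t$ and $x>0$ it gives
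\[
\P\Big(c\Big|\sum_{i>n}\gamma_i\Gamma_i^{-1/\alpha}V_i(t)\Big|>x\ \Big|\ O_c\Big)\le2\,\P\Big(c\Big|\sum_{i\ge1}\gamma_i\Gamma_i^{-1/\alpha}V_i(t)\Big|>x\Big).
\]
This tends to $0$ with $c$, and so does $cZ'$. Therefore the law of $\sum_{i\le n}\gamma_ix_iV_i$ belongs to $\cK$.

Now average over $x_i=\Gamma_i^{-1/\beta}$ and let $n\to\infty$. We find that the law of $Z_\beta$ belongs to $\cK$. So (\ref{sep}) fails at this law, with $\eps=\alpha-\beta$. If $\E V_1(1)^2<\infty$, let instead all the $x_i$ tend to $n^{-1/2}$ and use the central limit theorem.\fin

\head{Proof of Theorem \ref{Rate} (i) and (ii)}

Let $k_s=e^{Hs}f_{e^{-s}}$ and $\xi_s=e^{Hs}Z(e^{-s})$. The process $\xi$ is stationary, with kernel $k$, and we take measurable versions of both. Let $s\in[\ell,4\ell]$ and $r=e^{-s}$. Then $D_N(s,1)=Y(t_0+v_1)-Y(t_0+v_0)$, where $|v_0|$ and $|v_1-r|$ are at most $1/N\le rN^{-1/5}$. Condition (A1) and the sssi property give
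\begin{equation}\label{approx}
\|W_N(s,1)-\xi_s\|\le Cr^{1/K}+2\|N^{-H/5}Z(1)\|\le CN^{-c},
\end{equation}
uniformly on $\cC(K)$.

We next need a covariance bound of the type proved in \cite{PTA}. Let $X=\int k\,dM$ and $X'=\int k'dM$. From the joint characteristic function and the inequality
\[
\big||y+y'|^\alpha-|y|^\alpha-|y'|^\alpha\big|\le4|yy'|^{\alpha/2}
\]
we get $|\Cov(\cos vX,\cos v'X')|\le4|vv'|^{\alpha/2}\int|kk'|^{\alpha/2}dm$. Since $\psi$ is a Gaussian mixture of cosines, for bounded $x$ and $x'$ we have
\begin{equation}\label{cov}
\big|\Cov\big(\psi(e^xX),\psi(e^{x'}X')\big)\big|\le C\int|kk'|^{\alpha/2}dm .
\end{equation}

Let $\bar A$ and $b$ be as in the proof of Theorem \ref{Cons}, and put $b'=b+\log2$. By (A2) and compactness, $b$ is bounded and $\bar A'\le-c$ on $[b-1,b+1]$, uniformly on $\cC(K)$. By (\ref{approx}), (\ref{cov}) and (A3), we have $\E(A_i(x)-\bar A(x))^2\le C/\ell$ on this interval. Take $\eps=R\ell^{-1/2}$ and $N$ large. With probability at least $1-C/R^2$, both (\ref{event}) and $|A_1(b')-\Psi(\alpha)|\le\eps$ hold. Lemmas \ref{LemEq} and \ref{LemPsi} then give (i).

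\medskip
For (ii), we first approximate $\xi$ by processes with a finite range of dependence. Let $I=\int_\R|k_w|^{\alpha/2}dw$, which is a function on $E$. We have $\int|k_s|^{\alpha/2}I\,dm=\sigma^\alpha\int_\R\rho<\infty$, and $w\mapsto k_w$ is continuous in $L^\alpha$. So $0<I<\infty$ almost everywhere on $\{k_s\ne0\}$. Put
\[
k^L_s=k_s\,\mathbf 1\Big\{\int_{s-L}^{s+L}|k_w|^{\alpha/2}dw>\frac I2\Big\},\qquad\xi_s^L=\int k^L_s\,dM .
\]
The map $k\mapsto k^L$ commutes with shifts and with multiplication by constants, and the integrals in it are limits of Riemann sums. The L\'evy measure of $\xi$ is shift invariant, so $(\xi,\xi^L)$ is stationary. If $|s-s'|>2L$, then $k^L_s$ and $k^L_{s'}$ have disjoint supports, so $\xi^L$ is $2L$-dependent.

We have $|k_s^L|\le|k_s|$, and $k^L_s\to k_s$ in $L^\alpha$ as $L\to\infty$. By (\ref{cov}), the covariance function of $\psi(e^x\xi_s)-\psi(e^x\xi^L_s)$ is bounded by $C\rho$. It tends to $0$ pointwise, hence in $L^1(\R)$. The central limit theorem for bounded, finitely dependent variables therefore passes from $\xi^L$ to $\xi$. With (\ref{approx}), we obtain
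\[
\ell^{1/2}\big(A_i(x)-\bar A(x)\big)\longrightarrow G_i(x),\qquad i=1,2,\quad x\in\{b,b'\},
\]
jointly in law. Here $G_1$ and $G_2$ are independent, centred and Gaussian, with covariance $\int_\R\Cov(\psi(e^x\xi_0),\psi(e^{x'}\xi_s))\,ds$.

Let $s_i$ be the midpoint of $B_i$. By the first part, the affine function $e_N$ is $O_\P(\ell^{-1/2})$ on $B_1\cup B_2$. Lemma \ref{LemAv}(ii) holds on subintervals, and hence also with the weight $s/\ell$. So Taylor's formula gives
\[
\frac1\ell\int_{B_i}\psi\big(e^{x+e_N(s)}W_N(s,1)\big)ds=A_i(x)+\bar A'(x)e_N(s_i)+o_\P(\ell^{-1/2}).
\]
The left side is $1/2$ for $x=b$, and it is $\hat\Psi_N$ for $x=b'$ and $i=1$. Also $e_N(s_2)-e_N(s_1)=2\ell(\hat H_N-H)$. The limit in (ii) is therefore
\begin{equation}\label{limit}
\left(\frac1{\Psi'(\alpha)}\Big(G_1(b')-\frac{\bar A'(b')}{\bar A'(b)}G_1(b)\Big),\ \frac{G_1(b)-G_2(b)}{2\bar A'(b)}\right).\fin
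\end{equation}

\head{Proof of Theorem \ref{Rate} (iii)}

Fix $\alpha\in(0,2)$ and $H\in(0,1)$, and put $a=\alpha/2$ and $\kappa=\min(H,1-H)$. For each large $N$ we construct two processes, with indices $(\alpha,H)$ and $(\alpha',H')$, whose samples are within $1/2$ in total variation. The differences $\alpha'-\alpha$ and $H'-H$ will be of exact orders $(\log N)^{-1/2}$ and $(\log N)^{-3/2}$. The usual two-point argument then gives (iii).

Both processes are conditionally Gaussian. Their random spectral weight is almost band-limited in the logarithm of the frequency, so each scale carries only a bounded amount of information.

\medskip
{\it Step 1: a family of stable processes.} Let $g\ge0$ be bounded with compact support. On a space $(\Omega',\P')$, let $G$ be a centred stationary Gaussian process with covariance $\int\cos(te^w)e^{-2Hw}g(w)dw$. Put
\[
f_t(x,\cdot)=e^{-Hx}\big(G(e^xt)-G(0)\big),\qquad x\in\R .
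\]
With a multiple of $dx\otimes\P'$ as control measure, this kernel defines a symmetric $\alpha$-stable $H$-sssi process $Z$. For a weight $A\ge0$ on $\R$, consider the quadratic form
\begin{equation}\label{form}
v\longmapsto\int_\R\Big|\sum_kv_k(e^{it_ke^w}-1)\Big|^2e^{-2Hw}A(w)\,dw .
\end{equation}
Let $q(x)$ be its value for $A=g(\cdot-x)$. Then $q(x)$ is the variance of $\sum v_kf_{t_k}(x,\cdot)$, so $\E\exp(i\sum v_kZ(t_k))=\exp(-C\int q^a\,dx)$.

For each $i\in\Z$, take Poisson arrival times $(\Gamma_{ij})_{j\ge1}$, points $x_{ij}$ uniform in $I_i$, and variables $E_{ij}$ with density $\frac12y^2e^{-y}$ on $\R_+$, all independent. Let
\[
S=\sum_{i,j}y_{ij}E_{ij}\delta_{x_{ij}},\qquad y_{ij}=\Gamma_{ij}^{-1/a}.
\]
Then $\E\exp(-\frac12\int q\,dS)=\exp(-C'\int q^a\,dx)$, where $C'$ depends only on $a$, continuously. We normalise the control measure so that $C=C'$. Then $Z$ has the law of a process which, given $S$, is centred Gaussian with the form (\ref{form}) for $A=g*S$.

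Let $Q(x)=\E'|f_1(x,\cdot)|^\alpha$. Since $e^{Hs}f_{e^{-s}}(x,\cdot)=f_1(x-s,\cdot)$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{rhoQ}
\int_\R\rho\le\Big(\int Q^{1/2}\Big)^2\Big/\int Q .
\end{equation}

{\it Step 2: the two hypotheses.} Fix an even integer $p>2/a$, and $\eps\le\kappa$ small enough for Lemma \ref{LemSam}. Let $n$ be the least even integer above $4\log N$, and $L=\lceil3n/\eps\rceil$. With ${\rm sinc}\,x=(\sin x)/x$, put
\[
g_*(x)={\rm sinc}(\eps x/p)^p\,{\rm sinc}(\eps x/n)^n,\qquad g=g_*\mathbf 1_{[-L,L]} .
\]
The Fourier transform of $g_*$ vanishes outside $[-2\eps,2\eps]$. Uniformly in $N$,
\begin{equation}\label{kernel}
\tfrac12\mathbf 1_{[-1,1]}\le g\le C(1+|x|)^{-p},\qquad0\le g_*-g\le CN^{-4}(1+|x|)^{-p}.
\end{equation}
Let $\delta=\delta_0L^{-1/2}$, where $\delta_0$ is a small constant. The first process $Z$ is built from $(a,H,g)$. The second, $\tilde Z$, is built from
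\[
a'=a+\delta,\qquad H'=H+\delta/L,\qquad \tilde g(x)=e^{2\delta x/L}g(x).
\]
For both, (\ref{kernel}) gives $c\,\mathbf 1_{[-1,1]}\le Q\le C(1+|x|)^{-pa}$. By (\ref{rhoQ}), both belong to $\cC(K)$ for some $K$ independent of $N$.

We have $e^{-2H'w}\tilde g(w-x)=e^{-2Hw}e^{-2\delta x/L}g(w-x)$. So $\tilde Z$ is conditionally Gaussian with the form (\ref{form}), for the {\it same} $H$ and for the weight $g*S'$, where
\[
S'=\sum_{i,j}y'_{ij}E_{ij}\delta_{x_{ij}},\qquad y'_{ij}=e^{-2\delta x_{ij}/L}\Gamma_{ij}^{-1/a'} .
\]
Let $S''$ be the measure equal to $S'$ on $J=[-2L,2L)$ and to $S$ outside $J$.

\medskip
{\it Step 3: the weights may be replaced by $g_**S$ and $g_**S''$.} Put $|A|_\kappa=\int e^{-2\kappa|w|}|A(w)|dw$. Let $\Sigma(A)$ be the matrix of (\ref{form}) for $t_k=k/N$, $1\le k\le N$. Its entries are bounded by $4|A|_\kappa$. By (\ref{kernel}),
\[
|(g_*-g)(\cdot-x)|_\kappa\le CN^{-4}(1+|x|)^{-p}.
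\]
For $x\notin J$ we also have
\[
|g(\cdot-x)|_\kappa\le Ce^{-2\kappa(|x|-L)}\le CN^{-4}e^{-\kappa|x|/2}.
\]
The Laplace transforms show that $\int(1+|x|)^{-p}d(S+S'')$ and $\int e^{-\kappa|x|/2}d(S+S')$ are bounded in probability. Hence
\[
|g*S-g_**S|_\kappa+|g*S'-g_**S''|_\kappa=O_\P(N^{-4}).
\]

Now restrict the integral (\ref{form}) to $J_N=[\log2\pi N,\log4\pi N]\subset J$, and apply Parseval's identity in the variable $e^w$. This shows that the smallest eigenvalue of $\Sigma(A)$ is at least $cN^{-2H}\inf_{J_N}A$. On $J_N$ we have $g*S\ge S(J_N)/2$ and $g*S'\ge S'(J_N)/2$, and the inverses of these two variables are bounded in probability.

So in both cases, the operator norm of $\Sigma^{-1}$ times the Hilbert-Schmidt norm of the change in $\Sigma$ is $O_\P(N^{2H+1-4})$. The total variation distance between the conditional Gaussian laws therefore tends to $0$ in probability. The replacement thus changes the law of each sample by $o(1)$ in total variation.

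\medskip
{\it Step 4: the laws of $g_**S$ and $g_**S''$ are close.} From now on set $y'_{ij}=y_{ij}$ for $i\notin J$. Call the atom $(i,j)$ {\it free} if $j=1$ or $\Gamma_{ij}<1$, and {\it frozen} otherwise. Let $\mathcal G$ be generated by all the $\Gamma_{ij}$, all the $x_{ij}$, and the $E_{ij}$ of the frozen atoms. For $i\in J$,
\begin{equation}\label{logy}
|\log(y'_{ij}/y_{ij})|\le C\delta(1+|\log\Gamma_{ij}|).
\end{equation}
Let $\Delta$ be the part of $S''-S$ carried by the frozen atoms. Fix $\gamma\in(1,1/a)$. By (\ref{logy}), for large $N$,
\[
|\Delta|(I_i)\le C\delta X_i\mathbf 1_{i\in J},\qquad X_i=\sum_{j:\,\Gamma_{ij}\ge1}\Gamma_{ij}^{-\gamma}E_{ij}.
\]
The $X_i$ are identically distributed and have moments of all orders.

Apply Lemma \ref{LemSam} to $\Delta$ and to the points $x_{i1}$. It gives $\mathcal G$-measurable numbers $b_i$ such that $g_**S''=g_**S^\circ$, where $S^\circ$ has the frozen atoms of $S$ and has the masses $y'_{ij}E_{ij}+b_i\mathbf 1_{j=1}$ at the free atoms. Given $\mathcal G$, the measures $S$ and $S^\circ$ differ only by their free masses, which are independent.

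The law of $E_{ij}$ has finite Fisher information for location and for scale. So the squared Hellinger distance between the laws of $yE_{ij}$ and $y'E_{ij}+b$ is at most $C(\log^2(y'/y)+b^2/y^2)$. Squared Hellinger distances are subadditive over products. Hence the square of the total variation distance between the laws of $S$ and $S^\circ$ is at most
\[
C\,\E\sum_{(i,j)\ \text{free}}\log^2(y'_{ij}/y_{ij})+C\sum_{i\in\Z}\E\big[b_i^2\,\Gamma_{i1}^{2/a}\big].
\]
The first sum is at most $C\delta^2L$, by (\ref{logy}). For the second, the Cauchy-Schwarz inequality gives $b_i^2\le C\delta^2\sum_{k\in J}\omega_{i-k}X_k^2$ and $\E[X_k^2\Gamma_{i1}^{2/a}]\le C$. So it is also at most $C\delta^2L=C\delta_0^2$.

Choose $\delta_0$ so that the distance is at most $1/4$. By Step 3, the samples of $Z$ and $\tilde Z$ are then within $1/3$ in total variation, for large $N$.

\medskip
{\it Step 5: the mixing condition.} Fix $N$. We modify each of the two processes in the same way, and we write the argument for $Z$. Let $\chi$ be Lipschitz with compact support and $\int|\chi|^\alpha=1$. Add a variable $u\in\R$, with Lebesgue measure, and put
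\[
f^R_t(x,u,\cdot)=e^{-Hx}\big(\chi(u+e^xt/R)\,G(e^xt)-\chi(u)\,G(0)\big).
\]
For $|t|\le1$,
\[
\int\E'|f^R_t-\chi(u)f_t|^\alpha du\le C_Ne^{-\alpha Hx}\min(1,e^x/R)^\alpha .
\]
Since $0<H<1$, the integrals in $x$ of this bound and of its square root are finite and tend to $0$ as $R\to\infty$. The kernel $f^R$ thus defines a symmetric $\alpha$-stable process $Z^R$. A shift of $x$ shows that it is $H$-self-similar. A shift of $u$ and the stationarity of $G$ show that it has stationary increments.

Inequality (\ref{rhoQ}) holds for $Z^R$ with $Q_R(x)=\int\E'|f^R_1|^\alpha du$. So $Z^R\in\cC(K)$ for large $R$, after multiplying $K$ by a fixed factor. For each $x$, the product $f^R_1(f^R_{j+1}-f^R_j)$ vanishes when $j$ is large. Dominated convergence, with the bound $Q_R$, gives (\ref{mix}).

Finally, as $R\to\infty$, the stable vector $(Z^R(k/N))_{1\le k\le N}$ converges in law to the corresponding vector for $Z$, which is non-degenerate. By homogeneity, the characteristic functions are eventually bounded by $\exp(-c_N|v|^\alpha)$. So the densities converge, and the laws converge in total variation. For large $R$, the samples of the two modified processes are within $1/2$.\fin

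\begin{thebibliography}{99}
\small
\bibitem{AH} A. Ayache and J. Hamonier. Uniformly and strongly consistent estimation for the Hurst function of a linear multifractional stable motion. {\it Bernoulli} 23 (2017).
\bibitem{AX} A. Ayache and Y. Xiao. Harmonizable fractional stable motion: asymptotically normal estimators for both parameters. {\it Electron. J. Stat.} 18 (2024).
\bibitem{BF} T. Bedford and A. M. Fisher. Analogues of the Lebesgue density theorem for fractal sets of reals and integers. {\it Proc. London Math. Soc.} 64 (1992).
\bibitem{BM} G. W. Brown and A. M. Mood. On median tests for linear hypotheses. {\it Proc. Second Berkeley Symposium} (1951).
\bibitem{Da} T. T. N. Dang. Estimation of the multifractional function and the stability index of linear multifractional stable processes. {\it ESAIM Probab. Stat.} 24 (2020).
\bibitem{DI} T. T. N. Dang and J. Istas. Estimation of the Hurst and the stability indices of a $H$-self-similar stable process. {\it Electron. J. Stat.} 11 (2017).
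\bibitem{DP} A. Dembo and Y. Peres. A topological criterion for hypothesis testing. {\it Ann. Statist.} 22 (1994).
\bibitem{DS} M. Dozzi and G. Shevchenko. Real harmonizable multifractional stable process and its local properties. {\it Stochastic Process. Appl.} 121 (2011).
\bibitem{Fa} K. J. Falconer. The local structure of random processes. {\it J. London Math. Soc.} 67 (2003).
\bibitem{FLV} K. J. Falconer and J. L\'evy V\'ehel. Multifractional, multistable, and other processes with prescribed local form. {\it J. Theoret. Probab.} 22 (2009).
\bibitem{FL} K. J. Falconer and L. Liu. Multistable processes and localisability. {\it Stoch. Models} 28 (2012).
\bibitem{FG} H. G. Feichtinger and K. Gr\"ochenig. Iterative reconstruction of multivariate band-limited functions from irregular sampling values. {\it SIAM J. Math. Anal.} 23 (1992).
\bibitem{LG} R. Le Gu\'evel. An estimation of the stability and the localisability functions of multistable processes. {\it Electron. J. Stat.} 7 (2013); arXiv:1005.1519.
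\bibitem{LGLV} R. Le Gu\'evel and J. L\'evy V\'ehel. A Ferguson-Klass-LePage series representation of multistable multifractional motions and related processes. {\it Bernoulli} 18 (2012).
\bibitem{LGLV3} R. Le Gu\'evel and J. L\'evy V\'ehel. Incremental moments and H\"older exponents of multifractional multistable processes. {\it ESAIM Probab. Stat.} 17 (2013).
\bibitem{Ma} F. I. Mautner. Geodesic flows on symmetric Riemann spaces. {\it Ann. of Math.} 65 (1957).
\bibitem{MOP} S. Mazur, D. Otryakhin and M. Podolskij. Estimation of the linear fractional stable motion. {\it Bernoulli} 26 (2020).
\bibitem{MP} P. M\"orters and D. Preiss. Tangent measure distributions of fractal measures. {\it Math. Ann.} 312 (1998).
\bibitem{No} A. B. Nobel. Hypothesis testing for families of ergodic processes. {\it Bernoulli} 12 (2006).
\bibitem{PTA} V. Pipiras, M. S. Taqqu and P. Abry. Bounds for the covariance of functions of infinite variance stable random variables with applications to central limit theorems and wavelet-based estimation. {\it Bernoulli} 13 (2007).
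\bibitem{Ro} E. Roy. Ergodic properties of Poissonian ID processes. {\it Ann. Probab.} 35 (2007).
\bibitem{Ry} D. Ryabko. Testing composite hypotheses about discrete ergodic processes. {\it TEST} 21 (2012).
\bibitem{Sa} G. Samorodnitsky. Null flows, positive flows and the structure of stationary symmetric stable processes. {\it Ann. Probab.} 33 (2005).
\bibitem{ST} G. Samorodnitsky and M. S. Taqqu. {\it Stable Non-Gaussian Random Processes}. Chapman and Hall, 1994.
\bibitem{SSH} J. Shen, S. Stoev and T. Hsing. Tangent fields, intrinsic stationarity, and self-similarity. arXiv:2010.14715.
\bibitem{WP} W. Wu and Q. Peng. Estimation of the self-similarity index of non-stationary increments self-similar processes via Lamperti transformations. arXiv:2602.21764.
\end{thebibliography}

\end{document}
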